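\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\TT{\mathbb{T}}
\def\CC{\mathcal{C}}
\def\SC{\mathcal{S}}
\def\UU{\mathcal{U}}
\def\cc{\mathfrak{c}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\rto{\longrightarrow}
\def\bp{\bar{\pi}}

\title[On images of zero-dimensional Radon-Nikod\'{y}m compacta]{On continuous images of zero-dimensional Radon-Nikod\'{y}m compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B22, 46B26, 46B50, 54F45, 54G20}

\keywords{Radon-Nikod\'{y}m compact, weakly Radon-Nikod\'{y}m compact, scattered compact, covering dimension}

\begin{document}

\begin{abstract}
Radon-Nikod\'{y}m compact spaces are the weak$^\ast$-compact subsets of duals of Asplund spaces. Argyros asked whether all of them can be generated from scattered compact spaces. We give a negative answer in ZFC. There is a Radon-Nikod\'{y}m compact space which is not a continuous image of any zero-dimensional, or even finite-dimensional, Radon-Nikod\'{y}m compact space, nor of any compact set of probability measures on a scattered compact space. Moreover, for every $n$ there is an $n$-dimensional Radon-Nikod\'{y}m compact space whose space of continuous functions does not embed into any Asplund generated space $\CC(L)$ with $\dim L<n$.
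\end{abstract}

\maketitle

Following I.~Namioka \cite{Namioka}, the \textbf{Radon-Nikod\'{y}m} compact spaces (RN for short) are, up to homeomorphism, the weak$^\ast$-compact subsets of duals of Asplund spaces. Eberlein compacta and scattered compacta are the basic examples. The zero-dimensional members of the class are well understood: by a theorem of A.~Arvanitakis, also credited to E.~Reznichenko, they are the closed subspaces of countable products of scattered compact spaces \cite[Theorem 3.6 and Corollary 3.7]{Arvanitakis}.

S.~Argyros asked whether the scattered compact spaces generate the whole class. The problem is recorded by A.~Avil\'{e}s and O.~Kalenda in \cite{AvilesKalenda}, and A.~Avil\'{e}s and P.~Koszmider list the following two forms of it as open in the introduction of \cite{AvilesKoszmider}:
\begin{enumerate}
\item Is every RN compact space a continuous image of a zero-dimensional RN compact space?
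\item Does every RN compact space embed into the space $P(S)$ of Radon probability measures on some scattered compact space $S$?
\end{enumerate}
The analogue of (1) for Eberlein compacta is true \cite{BRW}. In \cite{AvilesKoszmider} it is shown that a continuous image of a RN compact space need not be RN. G.~Mart\'{i}nez-Cervantes proved in \cite{MC} that it need not even be \textbf{weakly Radon-Nikod\'{y}m} (WRN for short) in the sense of E.~Glasner and M.~Megrelishvili \cite{GM2012}, that is, weak$^\ast$-embeddable into the dual of a Banach space without copies of $\ell_1$. Both examples are, by construction, images of zero-dimensional RN compacta.

In this work we answer both questions negatively in ZFC. For $n=1,2,\dots,\w$ we construct a RN compact space $\K_n$ of weight $\cc$ and covering dimension $n$ such that every RN compact space which maps onto $\K_n$ has dimension at least $n$ (Corollary \ref{main}). In the second section we prove that $\K_n$ cannot be obtained from scattered compacta by any combination of closed subspaces, continuous images, countable products and spaces of probability measures (Theorem \ref{measures}). This yields an Asplund space which is complemented in $\CC(\K_1)$ and is not a subspace of a quotient of any Asplund space $\CC(S)$. In the third section we extend the dimension bound from continuous surjections to isomorphic embeddings of $\CC(\K_n)$. In the last one we show that every $\K_n$ is a continuous image of a zero-dimensional WRN compact space.

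Three ideas come from \cite{AvilesKoszmider}: replacing points of a scattered space by continua, predicting countable configurations by a Bernstein-type argument, and joining distant points by small steps. Our scattered space is the tree used by R.~Haydon in \cite{Haydon}, and we exploit its Baire property as he did. The new ingredients are a twisted torus bundle over this tree and a stabilization argument, Lemma \ref{chain}, which produces arbitrarily long chains of steps of one fixed size in any RN preimage. A fact from topological dynamics served as a guide. Minimal RN flows are equicontinuous \cite{GM2006}, so an irrational rotation is not a factor of a zero-dimensional RN flow, although it is a factor of a Sturmian flow.

\section{A RN compact space which is not a continuous image of a zero-dimensional RN compact space}

\subsection{Construction of $\K_n$}

Compact spaces are Hausdorff, $\N=\{0,1,\dots\}$, and $\dim$ is the covering dimension, the value $\w$ meaning infinite dimension. Fix $n\in\{1,2,\dots,\w\}$ and let $G=\TT^n$, where $\TT=\R/\mathbb{Z}$. Fix also a decreasing base $(V_k)_{k\in\N}$ of open neighborhoods of $0$ in $G$, and a sequence $(q_k)_{k\in\N}$ in $G$ all of whose tails are dense.

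Let $T$ be the tree of all functions $t:\alpha\rto\w_1$ with $\alpha<\w_1$, where $s\leq t$ means that $t$ extends $s$. It has cardinality $\cc$. A \emph{limit node} is one whose domain is a nonzero limit ordinal. We write
$$\hat t=\{s\in T: s\leq t\},\qquad T_t=\{s\in T: s\geq t\},$$
and $(s,t)$, $(s,t]$ for order intervals. The sets $\hat t$ and $(s,t]$ form a base of a locally compact, Hausdorff and scattered topology on $T$. Each $\hat t$ is countable, compact and open, and every nondecreasing sequence converges to its union. Let $T^\infty=T\cup\{\infty\}$ be the one-point compactification.

\begin{DEFI}
A set $A\subset T^\infty$ is \textbf{cofinal above} $t\in T$ if $A\cap T_s\neq\emptyset$ for every $s\geq t$. It is \textbf{large} if it is cofinal above some node.
\end{DEFI}

\begin{LEMM}\label{baire}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\bigcup_{k\in\N}A_k$ is cofinal above $t$, then some $A_k$ is cofinal above some $t'\geq t$.
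\item[(b)] If $t_0\leq t_1\leq\dots$ and each $A_k$ is closed and cofinal above $t_k$, then $\bigcap_k A_k$ is cofinal above $\bigcup_k t_k$.
\item[(c)] If a node $r(x)<x$ is given for every limit node $x$, then $\{x: r(x)=r\}$ is large for some $r\in T$.
\end{enumerate}
\end{LEMM}

\begin{proof}
If (a) fails, there are $t\leq s_0\leq s_1\leq\dots$ with $A_k\cap T_{s_k}=\emptyset$. Then $\bigcup_k s_k$ has no extension in $\bigcup_k A_k$.

For (b), given $s\geq\bigcup_k t_k$, choose a nondecreasing sequence in $T_s$ which visits each $A_k$ infinitely often. Its union belongs to every $A_k$.

Suppose that (c) fails. For each $t$ the set $\{x: r(x)\leq t\}$ is not large, by (a), so it misses $T_{t^+}$ for some $t^+>t$. Put $t_0=\emptyset$, $t_{k+1}=t_k^+$ and $x=\bigcup_k t_k$. Then $x$ is a limit node and $r(x)\leq t_k$ for some $k$, although $x\geq t_k^+$.
\end{proof}

We shall often apply (b) to the images of a decreasing sequence of compact sets $F_k$ under a continuous map $h$, using that $h(\bigcap_k F_k)=\bigcap_k h(F_k)$.

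A \emph{scheme} is a family $(a_\sigma,g_\sigma)_{\sigma\in 2^{<\w}}$ in $T\times G$ such that $a_{\sigma^\frown 0}$ and $a_{\sigma^\frown 1}$ are incomparable extensions of $a_\sigma$ for every $\sigma$. A scheme determines $\cc$ different limit nodes $a_\xi=\bigcup_k a_{\xi|k}$, $\xi\in 2^\N$, and there are $\cc$ schemes. By a recursion of length $\cc$, select one $\xi$ for each scheme so that the nodes $a_\xi$ selected for different schemes are different. If $x=a_\xi$ is the node selected for $(a_\sigma,g_\sigma)_\sigma$, put
$$x[k]=a_{\xi|k},\qquad w(x,k)=q_k-g_{\xi|k}\qquad (k\in\N).$$
For any other limit node $x$, let $(x[k])_k$ be a strictly increasing sequence with union $x$, and let $w(x,k)=0$.

We define $\gamma(s,t)\in G$ for $s\leq t$ by recursion on $t$:
\begin{itemize}
\item $\gamma(t,t)=0$;
\item $\gamma(s,t)=\gamma(s,t^-)$ if $s<t$ and $t$ is an immediate successor of $t^-$;
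\item $\gamma(s,t)=\gamma(s,t[k])+w(t,k)$ if $s<t$, $t$ is a limit node and $k$ is least with $s\leq t[k]$.
\end{itemize}
Thus $\gamma(s,t)$ is a sum of weights along a walk in the sense of S.~Todorcevic \cite{Todorcevic}.

\begin{LEMM}\label{cocycle}
If $s\leq t$, then $s$ has a neighborhood $W\subset\hat s$ such that $\gamma(r,t)=\gamma(r,s)+\gamma(s,t)$ for every $r\in W$.
\end{LEMM}

\begin{proof}
We use induction on $t$. The case $t=s$ and the successor step are immediate. Let $t>s$ be a limit node and let $k$ be least with $s\leq t[k]$. The same $k$ is least for every $r$ in a neighborhood of $s$, namely $\hat s$ if $k=0$ and $(t[k-1],s]$ otherwise. It remains to add $w(t,k)$ to both sides of the identity for $t[k]$.
\end{proof}

Let $E$ be the set $T\times G$ and let $p:E\rto T$ be the first projection. For $t\in T$ put $E_t=p^{-1}(t)$ and $E^t=p^{-1}(\hat t)$, and define
$$\theta_t:E^t\rto G,\qquad \theta_t(s,g)=g+\gamma(s,t).$$
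By Lemma \ref{cocycle}, the function $s\mapsto\gamma(s,t)-\gamma(s,t')$ is locally constant on $\hat t\cap\widehat{t'}$. Hence there is a unique topology on $E$ for which every $E^t$ is open and every map
$$(p,\theta_t):E^t\rto\hat t\times G$$
is a homeomorphism. This topology is Hausdorff, the sets $E^t$ are compact and metrizable, and each fiber $E_t=\{t\}\times G$ carries the topology of $G$.

We define $\K_n=E\cup\{\infty\}$ to be the one-point compactification of $E$. The complements of the finite unions of sets $E^t$ form a base at $\infty$. So $p$ extends to a continuous map $p:\K_n\rto T^\infty$ with $p(\infty)=\infty$, and the formulas
$$(s,g)+h=(s,g+h),\qquad\infty+h=\infty$$
define a continuous action of $G$ on $\K_n$. Notice that $\theta_t(u+h)=\theta_t(u)+h$.

The weights were chosen in order to obtain the following property.

\begin{LEMM}\label{fibers}
If $H\subset\K_n$ is closed and $p(H)$ is cofinal above $t$, then the set $\{x\in T: E_x\subset H\}$ is cofinal above $t$.
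\end{LEMM}

\begin{proof}
Let $s\geq t$. There is a scheme with $a_\emptyset\geq s$ and $(a_\sigma,g_\sigma)\in H$ for every $\sigma$: given $a_\sigma$, extend two different immediate successors of it to nodes in $p(H)$. Let $x=a_\xi$ be the node selected for this scheme. The points $u_k=(a_{\xi|k},g_{\xi|k})$ belong to $H\cap E^x$ and satisfy
$$p(u_k)=x[k]\rto x,\qquad \theta_x(u_k)=g_{\xi|k}+w(x,k)=q_k.$$
Therefore every point of $E_x$ is a cluster point of $(u_k)_k$.
\end{proof}

\subsection{$\K_n$ is RN}

\begin{DEFI}
A \textbf{quasi metric} on a compact space $Z$ is a symmetric function $d:Z\times Z\rto[0,\infty)$ which vanishes exactly on the diagonal. It \textbf{fragments} $Z$ if, for every $\eps>0$, every nonempty subset of $Z$ has a nonempty relatively open subset of $d$-diameter at most $\eps$. The space $Z$ is \textbf{quasi RN} (QRN for short) if it is fragmented by a lower semicontinuous quasi metric.
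\end{DEFI}

\begin{THEO}[\cite{Namioka}]\label{namioka}
A compact space is RN if and only if it is fragmented by a lower semicontinuous metric.
\end{THEO}

The class of QRN compacta was introduced in \cite{Arvanitakis}, and it contains all continuous images of RN compacta. It is clearly stable under closed subspaces. It is also stable under finite products: take the maximum of the quasi metrics and fragment one coordinate at a time.

\begin{THEO}\label{isRN}
$\K_n$ is a RN compact space of weight $\cc$ and dimension $n$.
\end{THEO}

\begin{proof}
Let $\rho\leq1$ be a compatible invariant metric on $G$. Define a metric on $\K_n$ by $d((s,g),(s,h))=\rho(g,h)$ and $d(u,v)=1$ if $p(u)\neq p(v)$. For $0\leq\eps<1$ the set
$$\{(u,v): d(u,v)\leq\eps\}=\{(u,u+g): u\in\K_n,\ \rho(g,0)\leq\eps\}$$
is compact, so $d$ is lower semicontinuous. If $A\subset\K_n$ is nonempty, then $p(A)$ has an isolated point $s$, and $A\cap p^{-1}(s)$ is relatively open in $A$. Since $d$ induces the topology of $p^{-1}(s)$, it fragments $\K_n$. So $\K_n$ is RN by Theorem \ref{namioka}.

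The space $E$ is covered by $\cc$ open compact metrizable sets, and the fibers over successor nodes are $\cc$ disjoint open sets. Hence the weight is $\cc$. Any open cover of $\K_n$ has a member which contains the complement of a finite union $U$ of sets $E^t$. The set $U$ is clopen and is a countable union of fibers, so $\dim U\leq n$ by the countable sum theorem. It follows that $\dim\K_n\leq n$. Equality holds because $\K_n$ contains $\TT^n$.
\end{proof}

\subsection{Every QRN preimage of $\K_n$ has dimension at least $n$}

Given a continuous map $\pi:Z\rto\K_n$, we write $\bp=p\circ\pi$ and $Z_s=\bp^{-1}(s)$. In the next two lemmas, $Z$ is a compact space fragmented by a lower semicontinuous quasi metric $d$, and $\pi:Z\rto\K_n$ is a continuous map such that $\bp(Z)$ is cofinal above $t$. We do not assume that $\pi$ is surjective.

\begin{LEMM}\label{chain}
For every $\eps>0$ there is a neighborhood $V$ of $0$ in $G$ with the following property. For every $g\in V$ and every $N\geq1$, the set of nodes $s$ for which there are $z_0,\dots,z_N\in Z_s$ with
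$$d(z_j,z_{j+1})\leq\eps\quad\mbox{and}\quad\pi(z_{j+1})=\pi(z_j)+g\qquad(j<N)$$
is cofinal above some $t'\geq t$.
\end{LEMM}

\begin{proof}
For a closed set $F\subset Z$ and $g\in G$, let
$$F^g=\{z\in F:\mbox{there is }z'\in F\mbox{ with }d(z,z')\leq\eps\mbox{ and }\pi(z')=\pi(z)+g\}.$$
Since $d$ is lower semicontinuous, $F^g$ is the projection of a closed subset of $F\times F$, and so it is closed.

Call a pair $(F,s)$ \emph{admissible} if $F\subset Z$ is closed, $s\geq t$ and $\bp(F)$ is cofinal above $s$. For instance, $(Z,t)$ is admissible. A \emph{refinement} of $(F,s)$ is an admissible pair $(F',s')$ with $F'\subset F$ and $s'\geq s$. An admissible pair $(F,s)$ is \emph{$k$-good} if there is $s'\geq s$ such that $(F^g,s')$ is admissible for every $g\in V_k$. Notice that an admissible pair with a $k$-good refinement is itself $k$-good.

\emph{Step 1. Every admissible pair $(F,s)$ is $k$-good for some $k$.}
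By Lemma \ref{fibers}, the set $A=\{x\in T: E_x\subset\pi(F)\}$ is cofinal above $s$. Fix $x\in A$, and take a minimal closed set $D\subset F$ with $\pi(D)=E_x$. Let $U$ be a nonempty relatively open subset of $D$ of $d$-diameter at most $\eps$. By minimality, $E_x\setminus\pi(D\setminus U)$ is a nonempty open subset of $E_x$, and it is contained in $\pi(U)$. So there are $z\in U$ and $k(x)\in\N$ with $\pi(z)+V_{k(x)}\subset\pi(U)$. Then $z\in F^g$, and hence $x\in\bp(F^g)$, for every $g\in V_{k(x)}$. By Lemma \ref{baire}(a), one of the sets $\{x\in A: k(x)=k\}$ is cofinal above some $s'\geq s$.

\emph{Step 2. There are $k\in\N$ and an admissible pair all of whose refinements are $k$-good.}
Otherwise we can choose admissible pairs $(F_k,s_k)$, $k\in\N$, each refining the previous one, such that $(F_k,s_k)$ is not $k$-good. By Lemma \ref{baire}(b), the pair $(\bigcap_k F_k,\bigcup_k s_k)$ is a refinement of all of them. By Step 1 it is $k$-good for some $k$. Then so is $(F_k,s_k)$, a contradiction.

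\emph{Step 3.} Let $k$ and $(H_0,t_0)$ be given by Step 2, and put $V=V_k$. Fix $g\in V$ and define $H_{j+1}=(H_j)^g$. If $(H_j,t_j)$ is a refinement of $(H_0,t_0)$, then it is $k$-good, so $(H_{j+1},t_{j+1})$ is again a refinement for some $t_{j+1}\geq t_j$. Thus $\bp(H_N)$ is cofinal above some $t_N\geq t$. Starting from any $z_0\in H_N$, the definition of these sets provides successively $z_1\in H_{N-1},\dots,z_N\in H_0$ as required.
\end{proof}

Let $m\leq n$ be finite. For $1\leq i\leq m$ and $\lambda\in\R$, let $e_i(\lambda)\in G$ have $i$-th coordinate $\lambda+\mathbb{Z}$ and all other coordinates zero. Two points of $\mathbb{Z}^m$ are \emph{adjacent} if their Euclidean distance is $1$. An \emph{$(m,\eps)$-grid} with sides $N_1,\dots,N_m\geq1$ is a map $\sigma:\prod_{i=1}^m\{0,\dots,N_i\}\rto Z$ such that $d(\sigma(a),\sigma(b))\leq\eps$ whenever $a$ and $b$ are adjacent, and
$$\pi(\sigma(a))=\pi(\sigma(0))+\sum_{i=1}^m e_i\Big(\frac{a_i}{2N_i}\Big)\quad\mbox{for every }a.$$

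\begin{LEMM}\label{grid}
For every finite $m\leq n$ and every $\eps>0$ there is a closed set $B\subset T^\infty$, cofinal above some $t'\geq t$, such that for every $s\in B$ there is an $(m,\eps)$-grid with values in $Z_s$.
\end{LEMM}

\begin{proof}
By induction on $m$ we find $N_1,\dots,N_m$ such that, if $Z^{(m)}$ is the set of all $(m,\eps)$-grids with these sides, then $B=\{\bp(\sigma(0)):\sigma\in Z^{(m)}\}$ is cofinal above an extension of $t$. Since $Z^{(m)}$ is closed in a finite power of $Z$, the set $B$ is closed.

We start with $Z^{(0)}=Z$. Given $Z^{(m)}$ with $m<n$, equip it with the maximum quasi metric and with the map $\sigma\mapsto\pi(\sigma(0))$. Let $V$ be given by Lemma \ref{chain} for this space, and choose $N=N_{m+1}$ so that $g=e_{m+1}(\frac{1}{2N})\in V$. Each chain $\sigma_0,\dots,\sigma_N\in Z^{(m)}$ as in that lemma defines an $(m+1,\eps)$-grid by $\sigma(a,j)=\sigma_j(a)$.
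\end{proof}

We will use Lebesgue's covering theorem (see \cite[Section 1.8]{Engelking}): if finitely many closed sets cover an $m$-dimensional box and none of them meets two opposite faces, then some point belongs to $m+1$ of them.

\begin{THEO}\label{dimension}
Let $Z$ be a QRN compact space and let $\pi:Z\rto\K_n$ be a continuous map such that $\bp(Z)$ is large. For every finite $m\leq n$ there is $s\in T$ with $\dim Z_s\geq m$.
\end{THEO}

\begin{proof}
Apply Lemma \ref{grid} successively with $\eps=2^{-j}$, $j\in\N$, each time starting from the node $t'$ obtained in the previous application. By Lemma \ref{baire}(b), there is a single $s\in T$ such that $Z_s$ contains $(m,\eps)$-grids for every $\eps>0$.

Let $\UU$ be a finite open cover of $Z_s$ with the following property: if $z,z'$ lie in the same member of $\UU$ and $i\leq m$, then the $i$-th coordinates in $G$ of $\pi(z)$ and $\pi(z')$ do not differ by $\frac12$. Such covers exist, and the property passes to refinements. So it is enough to find a point which belongs to $m+1$ members of $\UU$.

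Consider the set of maps $\tau:\{0,1\}^m\rto Z_s$ with $d(\tau(a),\tau(b))\leq\eps$ for all adjacent $a,b$. As $\eps$ decreases to $0$, these compact sets decrease to the set of constant maps. Hence there is $\eps>0$ for which the range of every such $\tau$ lies in a member of $\UU$.

Take an $(m,\eps)$-grid $\sigma$ in $Z_s$, with sides $N_1,\dots,N_m$, and divide the box $\prod_i[0,N_i]$ into closed unit cubes. Assign to each cube a member of $\UU$ which contains $\sigma(a)$ for all its vertices $a$. For $U\in\UU$, let $Q_U$ be the union of the cubes to which $U$ is assigned. No $Q_U$ meets two opposite faces of the box. Indeed, $U$ would then contain points $\sigma(a)$ and $\sigma(b)$ with $a_i=0$ and $b_i=N_i$, and the $i$-th coordinates of their images would differ by $\frac12$.

By Lebesgue's theorem, some point $y$ belongs to $Q_U$ for $m+1$ different $U\in\UU$. The point $a=(\lfloor y_1\rfloor,\dots,\lfloor y_m\rfloor)$ is a vertex of every cube which contains $y$. So $\sigma(a)$ belongs to all these $U$.
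\end{proof}

Theorems \ref{isRN} and \ref{dimension} give the answer to the first question.

\begin{CORO}\label{main}
The $n$-dimensional RN compact space $\K_n$ is not a continuous image of any QRN compact space of dimension less than $n$. In particular, $\K_1$ is not a continuous image of a zero-dimensional RN compact space, and $\K_\w$ is not a continuous image of a finite-dimensional one.
\end{CORO}

\section{RN compact spaces and measures on scattered spaces}

Spaces of measures and dual balls carry the weak$^\ast$ topology. Recall that every Radon measure on a scattered compact space is concentrated on a countable set \cite{Rudin}.

\begin{DEFI}
We denote by $\SC$ the class of all continuous images of closed subspaces of spaces $P(S)$, where $S$ is a scattered compact space.
\end{DEFI}

\begin{LEMM}\label{class}
$\SC$ is the smallest class of compact spaces which contains the scattered ones and is stable under closed subspaces, continuous images, countable products and the operation $L\mapsto P(L)$. It contains every zero-dimensional RN compact space. If $L\in\SC$ and a Banach space $X$ is isomorphic to a subspace of a quotient of $\CC(L)$, then $B_{X^\ast}\in\SC$.
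\end{LEMM}

\begin{proof}
For the first assertion only the last two stability properties require an argument. Products and $P$ preserve embeddings and surjections, so it suffices to consider spaces of the form $P(S)$. If $S_k$, $k\geq1$, are scattered, then $(\mu_k)_k\mapsto\sum_k2^{-k}\mu_k$ embeds $\prod_kP(S_k)$ into $P(S)$, where $S$ is the one-point compactification of the disjoint union of the $S_k$. Next, the map
$$P(P(S))\rto\prod_{k\geq1}P(S^k),\qquad\Lambda\mapsto\Big(\int\mu^{\otimes k}\,d\Lambda(\mu)\Big)_{k\geq1}$$
is continuous. It is injective because the constants and the functions $\mu\mapsto\mu(f_1)\cdots\mu(f_k)$, with $f_i\in\CC(S)$, span a dense subspace of $\CC(P(S))$.

The second assertion follows, since zero-dimensional RN compacta embed into countable products of scattered compacta \cite{Arvanitakis}.

For real scalars, $(\mu,\nu,\lambda)\mapsto\lambda\mu-(1-\lambda)\nu$ maps $P(L)^2\times[0,1]$ onto the ball $B$ of $\CC(L)^\ast$. For complex scalars the dual ball is a closed subset of $B+iB$. Finally, passing to a subspace, a quotient or an isomorphic copy replaces the dual ball by a continuous image of one of its closed subsets.
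\end{proof}

The next theorem answers the second question.

\begin{THEO}\label{measures}
$\K_n$ does not belong to $\SC$. In particular, it does not embed into $P(S)$ for any scattered compact space $S$.
\end{THEO}

\begin{proof}
Suppose that $S$ is scattered, $Z\subset P(S)$ is closed and $\pi:Z\rto\K_n$ is a continuous surjection. For $k\geq1$ put
$$\varphi_k(\mu)=\max\{\mu(\{y_1,\dots,y_k\}): y_1,\dots,y_k\in S\}.$$
For each $r$, the set of all $(\mu,y_1,\dots,y_k)$ with $\mu(\{y_1,\dots,y_k\})\geq r$ is closed in $P(S)\times S^k$. Its projection is closed too, so $\varphi_k$ is upper semicontinuous.

We construct closed sets $Z=F_0\supset F_1\supset\dots$, nodes $\emptyset=t_0\leq t_1\leq\dots$ and numbers $r_k$, $k\geq1$, such that $\bp(F_k)$ is cofinal above $t_k$ and
$$\varphi_k(\mu)=r_k\quad\mbox{whenever }\mu\in F_k\mbox{ and }\bp(\mu)\in T_{t_k}.$$
Given $F_{k-1}$ and $t_{k-1}$, consider the nonincreasing function
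$$\psi(s)=\sup\{\varphi_k(\mu):\mu\in F_{k-1},\ \bp(\mu)\in T_s\}\qquad(s\geq t_{k-1}).$$
Put $s_0=t_{k-1}$, choose $s_{j+1}\geq s_j$ with $\psi(s_{j+1})\leq\inf_{s\geq s_j}\psi(s)+2^{-j}$, and let $t_k=\bigcup_js_j$. Then $\psi$ takes a constant value $r_k$ on $T_{t_k}$. Hence the image under $\bp$ of the closed set $\{\mu\in F_{k-1}:\varphi_k(\mu)\geq r_k-2^{-j}\}$ is cofinal above $t_k$ for every $j$. By Lemma \ref{baire}(b), we can take $F_k=\{\mu\in F_{k-1}:\varphi_k(\mu)\geq r_k\}$.

Let $t=\bigcup_kt_k$ and $M=\{\mu\in\bigcap_kF_k:\bp(\mu)\in T_t\}$. By Lemma \ref{baire}(b) again, $\bp(M)$ is cofinal above $t$. Put $r_0=0$ and $\lambda_k=r_k-r_{k-1}$. Every $\mu\in M$ is purely atomic, and the masses of its atoms, listed in nonincreasing order and completed with zeros, are $\lambda_1,\lambda_2,\dots$. So $\sum_k\lambda_k=1$, and $M$ is contained in the range of the continuous map
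$$\Phi:\prod_{k\geq1}S\rto P(S),\qquad\Phi((y_k)_k)=\sum_k\lambda_k\delta_{y_k}.$$
Now $\Phi^{-1}(Z)$ is a zero-dimensional RN compact space, and its image under $p\circ\pi\circ\Phi$ is large. This contradicts Theorem \ref{dimension}.
\end{proof}

G.~Plebanek and A.~Salguero Alarc\'{o}n \cite{PS} solved the complemented subspace problem by finding a $1$-complemented subspace of a space $\CC(S)$, with $S$ scattered, which is not isomorphic to any space $\CC(L)$. Their subspace consists of the functions which are odd with respect to an involution. Replacing the involution by the circle action on $\K_1$, we obtain an Asplund example which cannot be found inside any such $\CC(S)$.

\begin{CORO}
The complex space $\CC(\K_1)$ has a $1$-complemented subspace $X$ such that $X^\ast$ is isometric to $\ell_1(\cc)$ and $X$ is not isomorphic to a subspace of a quotient of $\CC(L)$ for any zero-dimensional RN compact space $L$. In particular, $X$ is an Asplund space which is not isomorphic to any space $\CC(L)$.
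\end{CORO}

\begin{proof}
Let $\chi$ be the usual isomorphism of $\TT$ onto the unit circle of $\mathbb{C}$, and let
$$X=\{f\in\CC(\K_1): f(u+g)=\chi(g)f(u)\mbox{ for all }u\in\K_1,\ g\in\TT\}.$$
The formula $Qf(u)=\int_\TT\chi(-g)f(u+g)\,dg$ defines a projection of norm one onto $X$. Let $f_t$ be equal to $\chi\circ\theta_t$ on $E^t$ and to $0$ elsewhere. The functions $f_t$ belong to $X$ and separate the points of $\K_1$, so $\K_1$ embeds into $B_{X^\ast}$. The assertion about subspaces of quotients now follows from Lemma \ref{class} and Theorem \ref{measures}.

A Radon measure $\nu$ on $\K_1$ is concentrated on $\infty$ and countably many fibers, because $T^\infty$ is scattered. So for $f\in X$ we have $\nu(f)=\sum_{s\in T}a_sf(s,0)$, where $a_s=\int_{E_s}f_s\,d\nu$ and $\sum_s|a_s|\leq\|\nu\|$. On the other hand, finitely many different nodes $s$ have disjoint compact open neighborhoods $W_s\subset\hat s$. If $|c_s|=1$, then $\sum_sc_sf_s1_{p^{-1}(W_s)}$ is an element of $X$ of norm one with value $c_s$ at $(s,0)$. Therefore $(a_s)_s\mapsto\sum_sa_s\delta_{(s,0)}$ is an isometry of $\ell_1(T)$ onto $X^\ast$.

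Hence $X^\ast$ has the Radon-Nikod\'{y}m property and $X$ is Asplund. If $X$ were isomorphic to $\CC(L)$, then $L$ would be scattered \cite{NamiokaPhelps}, and this has been excluded.
\end{proof}

\section{Isomorphic embeddings of $\CC(\K_n)$}

A continuous surjection $L\rto\K_n$ induces an isometric embedding of $\CC(\K_n)$ into $\CC(L)$. We now prove that the conclusion of Corollary \ref{main} holds for arbitrary isomorphic embeddings, with real or complex scalars. We need a standard fact.

\begin{LEMM}\label{finite}
If $h:Y\rto L$ is a continuous map with finite fibers between compact spaces, then $\dim Y\leq\dim L$.
\end{LEMM}

\begin{proof}
Suppose that $\dim L=m$ is finite, and let $\UU$ be an open cover of $Y$. Since $h$ is closed, every $l\in L$ has an open neighborhood whose preimage is a finite disjoint union of open sets, each contained in a member of $\UU$. Refine these neighborhoods by a finite open cover of $L$ in which no point belongs to more than $m+1$ sets. Splitting the preimages of its members gives a refinement of $\UU$ with the same property.
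\end{proof}

The use of atoms in the next proof is a known tool for embeddings between spaces of continuous functions; see for instance \cite{Plebanek}. The point here is to prevent the atoms from cancelling in the limit.

\begin{THEO}\label{embedding}
If $L$ is a QRN compact space and $\CC(\K_n)$ is isomorphic to a subspace of $\CC(L)$, then $\dim L\geq n$.
\end{THEO}

\begin{proof}
Let $J:\CC(\K_n)\rto\CC(L)$ be a bounded operator with $\|Jf\|\geq\|f\|$ for every $f$, and put $\nu_l=J^\ast\delta_l$ for $l\in L$. If $u\in E$ and $O$ is a neighborhood of $u$, there are continuous functions $f_i:\K_n\rto[0,1]$, $i\in\N$, such that
\begin{equation}\label{peak}
f_i(u)=1,\qquad f_i=0\mbox{ outside }O,\qquad f_i\rto1_{\{u\}}\mbox{ pointwise}.
\end{equation}
By the Hahn-Banach theorem, $\delta_u=J^\ast\mu$ for some $\mu$ with $\|\mu\|\leq1$. Applying the dominated convergence theorem twice to $1=\int\nu_l(f_i)\,d\mu(l)$, we get $1=\int\nu_l(\{u\})\,d\mu(l)$. So $|\nu_l(\{u\})|\geq1$ for some $l\in L$.

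For each limit node $x$, put $u_x=(x,0)$ and choose:
\begin{itemize}
\item a point $l_x\in L$ with $|\nu_{l_x}(\{u_x\})|\geq1$;
\item a number $k=k(x)$ such that the set $p^{-1}\big((x[k],x)\big)\cup\big((u_x+V_k)\setminus\{u_x\}\big)$ has $|\nu_{l_x}|$-measure less than $\frac12$;
\item an immediate successor $y(x)$ of $x$ with $|\nu_{l_x}|\big(p^{-1}(T_{y(x)})\big)=0$.
\end{itemize}
The second choice is possible because those sets decrease to the empty set as $k$ grows. The third is possible because the sets $T_y$, for the $\w_1$ immediate successors $y$ of $x$, are open and disjoint. By parts (c) and (a) of Lemma \ref{baire}, there are $r\in T$, $k\in\N$ and a set $A$ of limit nodes, cofinal above some $t$, such that $k(x)=k$ and $x[k]=r$ for every $x\in A$.

Let $D$ be the closure of $\{(l_x,u_x,y(x)):x\in A\}$ in $L\times\K_n\times T^\infty$, and let
$$Z=\{(l,u)\in L\times\K_n:(l,u,p(u))\in D\},\qquad\pi(l,u)=u.$$
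The space $Z$ is closed in $L\times\K_n$, so it is QRN. Given $s\geq t$, choose $x_j\in A$ with $s\leq x_0$ and $y(x_j)\leq x_{j+1}$. The sequences $(x_j)_j$ and $(y(x_j))_j$ converge to the same node of $T_s$, so any cluster point of $(l_{x_j},u_{x_j})_j$ belongs to $Z$. Thus $\bp(Z)$ is cofinal above $t$.

We claim that $|\nu_l(\{u\})|\geq\frac12$ whenever $(l,u)\in Z$ and $u\neq\infty$. Put $s=p(u)$ and take a net $(x_j)$ in $A$ with $(l_{x_j},u_{x_j},y(x_j))\rto(l,u,s)$. Since $\hat s$ is open, eventually $r<x_j<y(x_j)\leq s$. Let $W$ be an open neighborhood of $0$ with $W-W\subset V_k$. The set
$$O=\{v\in E^s: p(v)\in(r,s],\ \theta_s(v)-\theta_s(u)\in W\}$$
is an open neighborhood of $u$, so eventually $u_{x_j}\in O$ too. For such $j$,
$$O\subset p^{-1}\big((r,x_j)\big)\cup(u_{x_j}+V_k)\cup p^{-1}(T_{y(x_j)}),$$
and therefore $|\nu_{l_{x_j}}|(O\setminus\{u_{x_j}\})<\frac12$. If $f_i$ is as in \eqref{peak}, it follows that
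$$|Jf_i(l_{x_j})|\geq f_i(u_{x_j})-\tfrac12.$$
Taking the limit in $j$ gives $|\nu_l(f_i)|\geq\frac12$, and taking the limit in $i$ proves the claim.

By the claim, for every $s\in T$ the fibers of the projection $Z_s\rto L$ have at most $2\|J\|$ points. So $\dim Z_s\leq\dim L$ by Lemma \ref{finite}, and Theorem \ref{dimension} gives $\dim L\geq n$.
\end{proof}

A Banach space is \textbf{Asplund generated} if it contains a dense continuous linear image of an Asplund space. A compact space $L$ is RN if and only if $\CC(L)$ is Asplund generated \cite[Theorem 1.5.4]{Fabian}. Hence we obtain the following result.

\begin{CORO}
$\CC(\K_n)$ is Asplund generated, but it does not embed isomorphically into any Asplund generated space $\CC(L)$ with $\dim L<n$.
\end{CORO}

In particular, $\dim L\geq n$ whenever $\CC(L)$ is isomorphic to $\CC(\K_n)$. Compact spaces with this last property were found for $n=1$ in \cite{Koszmider} and \cite{AvilesKoszmider}, and for every $n$, under $\diamondsuit$, by D.~G{\l}odkowski \cite{Glodkowski}. None of those spaces is RN.

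\section{Zero-dimensional WRN preimages}

We finish by showing that QRN cannot be replaced by WRN in Corollary \ref{main}. A sequence of pairs $(A_k^0,A_k^1)_k$ of disjoint sets is \textbf{independent} if $\bigcap_{k\leq N}A_k^{\xi(k)}\neq\emptyset$ for all $N\in\N$ and $\xi\in2^\N$. A sequence of subsets of a given set is independent if the pairs which they form with their complements are.

\begin{THEO}[{\cite[Theorem 2.2]{MC}}]\label{wrn}
A compact space $L$ is WRN if and only if it has a point-separating family $\Gamma$ of continuous functions into $[0,1]$ such that, for all $a<b$, there is no independent sequence of pairs $(\{f<a\},\{f>b\})$ with $f\in\Gamma$.
\end{THEO}

\begin{THEO}
$\K_n$ is a continuous image of a zero-dimensional WRN compact space.
\end{THEO}

\begin{proof}
Let $(O_j)_{j\geq1}$ enumerate the subsets of $G$ obtained by restricting one coordinate to an open arc with rational endpoints. Let $\mathfrak{A}$ be the algebra of subsets of $\K_n$ generated by the sets $C(t,j)=\theta_t^{-1}(O_j)$, and let $L$ be its Stone space. The algebra $\mathfrak{A}$ contains every $E^t$, and hence a base of $\K_n$. So every ultrafilter on $\mathfrak{A}$ has a unique limit, and the limit map $\pi:L\rto\K_n$ is a continuous surjection.

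Regard the sets $C(t,j)$ also as clopen subsets of $L$. The functions $\frac1j1_{C(t,j)}$ separate the points of $L$, and an independent sequence as in Theorem \ref{wrn} can involve only finitely many values of $j$. So it is enough to show that, for fixed $j$, no sequence $C_k=C(t_k,j)$ is independent.

Otherwise the map $h=(1_{C_k})_k:L\rto2^\N$ is surjective. Take a minimal closed set $F\subset L$ with $h(F)=2^\N$, and an isolated point $s$ of $\bp(F)$. Then $F\setminus L_s$ is a proper closed subset of $F$, so $h(L_s)$ has nonempty interior. After discarding finitely many terms, the sets $C_k\cap L_s$ are therefore independent in $L_s$. In particular they are nonempty, which forces $s\in T$ and $s\leq t_k$ for every $k$.

By Lemma \ref{cocycle}, there is an open neighborhood $W\subset\hat s$ of $s$ such that $\theta_{t_k}=\theta_s+\gamma(s,t_k)$ on $p^{-1}(W)$ for $k=0,\dots,4$. On $p^{-1}(W)$, membership in $C_0,\dots,C_4$ is thus decided by the position of one coordinate of $\theta_s$ with respect to five arcs. The endpoints of these arcs divide the circle into at most ten points and ten open arcs. So one of the $32$ intersections of the sets $C_0,\dots,C_4$ or their complements misses $p^{-1}(W)$. This intersection belongs to no ultrafilter in $L_s$, which contradicts independence.
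\end{proof}

We do not know whether every RN compact space, or every WRN compact space, is a continuous image of a zero-dimensional WRN compact space. Nor do we know whether ZFC provides a counterexample of weight $\w_1$ to the questions of the introduction.

\end{document}
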